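\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\df}{\textbf}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\vr}{\mathbf r}
\newcommand{\vl}{\mathbf l}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title{Sharp Bounds on Moves in Tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tangle draws a permutation of $n$ elements as $n$ paths made of vertical
and diagonal segments, and a move is a maximal diagonal segment. Bereg,
Holroyd, Nachmanson and Pupyrev proved that every permutation has a tangle
with at most $5$ moves per path, and one with at most $4n$ moves in total. We
show that for almost all permutations the optimal number of moves per path is
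exactly $4$, and the optimal total is $4n-O(n/\log n)$. We also settle their
principal open problem: if no two paths may cross twice, then the optimal
total is $\Theta(n\log n)$ and the optimal number per path is
$\Theta(\log n)$, both in the worst case and for almost all permutations.
Whether some exceptional permutation needs $5$ moves in a path remains open.
\end{abstract}

\maketitle

\section{Introduction}

Write permutations of $[n]=\{1,\ldots,n\}$ in one-line notation. A \df{swap}
exchanges two neighbouring entries. A \df{tangle} is a sequence of
permutations, beginning with the identity, in which each term arises from the
previous one by non-overlapping swaps. It \df{performs} its last term. List
the terms from top to bottom and join the occurrences of each element $p$ to
form \df{path} $p$. A \df{move} is a maximal non-vertical line segment of a
path. A tangle is \df{simple} if no two paths cross more than once.

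Bereg, Holroyd, Nachmanson and Pupyrev \cite{few} proved that every
$\pi\in S_n$ is performed by a tangle with at most $5$ moves in each path, and
that some permutations need $3$. Our first result identifies the correct
number for a typical permutation. A statement holds for \df{almost all}
$\pi\in S_n$ if the proportion satisfying it tends to $1$ as $n\to\infty$.

\begin{theorem}\label{four}
Almost all $\pi\in S_n$ are performed by a tangle with at most $4$ moves in
each path, and by no tangle with at most $3$ moves in each path.
\end{theorem}

The worst-case number of moves per path is therefore $4$ or $5$. We have not
been able to decide which. However, Proposition~\ref{criterion} gives a
deterministic condition under which $4$ suffice.

For the total number of moves, the worst-case bounds in \cite{few} are $2n-2$
and $4n$. We show that the upper one is asymptotically sharp.

\begin{theorem}\label{total}
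There is a constant $C$ such that, for almost all $\pi\in S_n$, every tangle
performing $\pi$ has at least $4n-Cn/\log n$ moves.
\end{theorem}

Thus $4$ is the least constant $a$ such that $an$ moves always suffice. The
negative half of Theorem~\ref{four} is an immediate consequence. Moreover, in
the tangles of Theorem~\ref{four}, all but $O(n/\log n)$ paths must use their
full allowance of $4$ moves.

We turn to simple tangles. Every permutation has one with at most
$\lceil\log_2 n\rceil$ moves per path \cite[Proposition~4]{few}. The lower
bound proved there is $3n-O(\sqrt n)$ moves in total, and the authors ask
whether $O(n)$ moves, or even $O(1)$ per path, always suffice. The answer is
no.

\begin{theorem}\label{simple}
For almost all $\pi\in S_n$, every simple tangle performing $\pi$ has at least
$\frac1{250}\,n\log n$ moves.
\end{theorem}

So the optimum for simple tangles is $\Theta(n\log n)$ in total and
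$\Theta(\log n)$ per path. This determines the orders of growth asked for in
open problems 1 and 2 of \cite{few}, while Theorem~\ref{total} answers the
first half of open problem 3.

\subsection*{Background}

The study of moves began in \cite{corners}. We know of no improvement on the
bounds of \cite{few}; later work on tangles, such as \cite{firman}, concerns
their height and the feasibility of prescribed lists of crossings.

Several of our tools come from these first two papers. The proof of
Theorem~\ref{four} uses the splitters, mergers and reflectors of \cite{few},
together with that paper's method of joining cycles and its idea of steering
paths by omitting swaps. The saving of one move comes from omitting swaps
inside the splitter and merger themselves, in place of separate matrix gadgets.
The proof of Theorem~\ref{total} refines the count of clusters in
\cite[Theorem~3]{few}.

The closest antecedent of the proof of Theorem~\ref{simple} is the balance
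condition for rectangles of paths in \cite{corners}, where our pattern
$3614725$ also appears as an illustration. Using empty rectangles of a
permutation to certify a lower bound was suggested by the theory of binary
search trees \cite{bst}, although we need no result from it. Boxed patterns
were introduced in \cite{boxed}.

\subsection*{Further notation and conventions}

A swap at \df{location} $(x,t)$ exchanges the entries in positions $x$ and
$x+1$ between the terms at times $t$ and $t+1$. Times may be shifted by any
integer. Put $\vr=(1,1)$ and $\vl=(-1,1)$. An \df{R-move} (rightward)
corresponds to a maximal run of swaps $z,z+\vr,z+2\vr,\ldots$, and an
\df{L-move} to a maximal run $z,z+\vl,z+2\vl,\ldots$.

The \df{points} of $\pi$ are the pairs $(s,e)$ with $\pi(e)=s$. Thus a tangle
performs $\pi$ when, for every point $(s,e)$, the path starting in position $s$
ends in position $e$. We write $s(\cdot)$ and $e(\cdot)$ for these two
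coordinates, for both points and paths. We write $P\prec Q$ if $s(P)<s(Q)$ and
$e(P)<e(Q)$. Logarithms are natural unless a base is shown.

\subsection*{Organization of the paper}

Section~\ref{s:gadgets} assembles four gadgets into a tangle called a frame.
Section~\ref{s:four} deletes swaps from a frame to obtain the positive half of
Theorem~\ref{four}. Sections~\ref{s:total} and~\ref{s:simple} prove
Theorems~\ref{total} and~\ref{simple}, and each can be read on its own.

\section{Gadgets}\label{s:gadgets}

\subsection{Splitters, mergers and reflectors}

Let $(u,v)$ range over a Young diagram, that is, a finite subset of
$\ZZ_{\ge0}^2$ closed under decreasing either coordinate. The sets of swaps
\[
z-u\vr-v\vl,\qquad z+u\vr+v\vl,\qquad z+u\vr-v\vl,\qquad z-u\vr+v\vl
\]
are called a \df{splitter}, a \df{merger}, a \df{right reflector} and a
\df{left reflector} respectively, with \df{apex} $z$. We use the following
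facts from \cite[Lemmas 6, 7, 9 and 10]{few}.

Given any $j$ paths, some splitter with apex in position $j$ brings them to the
leftmost $j$ positions, preserving the order among them and among the others.
The chosen paths make at most one L-move each, and the others at most one
R-move. Mergers perform the inverse permutations. Any $132$-avoiding
permutation of an interval is performed by a right reflector with apex in the
leftmost swap position of the interval. In it, each path makes an R-move and
then an L-move, either of which may be absent. The mirror-image statements hold
for left reflectors and $213$-avoiding permutations.

\subsection{Block rotations}

Partition $[k]$ into intervals, called \df{blocks}. The associated \df{block
rotation} $\rho\in S_k$ acts on each block $[u,v]$ by $\rho(u)=v$ and
$\rho(i)=i-1$ for $u<i\le v$. The next lemma is \cite[Lemma~11]{few}, with one
further property read off from its proof.

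\begin{lemma}\label{join}
For every $f\in S_k$ there is a block rotation $\rho$ such that $\rho^{-1}f$
has a single cycle, and no block contains two elements of the same cycle of $f$.
\end{lemma}

\begin{proof}
Start with $f$. While the current permutation has more than one cycle, take a
maximal interval $[u,v]$, with $u<v$, whose elements lie in distinct cycles, and
multiply on the left by the cycle $(u\;\,u{+}1\,\cdots\,v)$. This unites those
cycles. By maximality, the united cycle also contains $u-1$ and $v+1$, when they
exist. Hence later intervals are disjoint from $[u,v]$. These intervals and the
remaining singletons are the blocks. Cycles are only ever united, so the last
assertion holds.
\end{proof}

\subsection{Frames}

Let $S,S'\subset[n]$ both have size $k$, where $1\le k<n$, and put $k'=n-k$.
Number the elements of $S$ from right to left, and those of $[n]\setminus S$
from left to right; these numbers are \df{start indices}. Number the elements of
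$S'$ from left to right, and those of $[n]\setminus S'$ from right to left;
these are \df{end indices}. Let $\rho\in S_k$ and $\rho'\in S_{k'}$ be block
rotations.

The \df{frame} for these data consists of four gadgets:
\begin{itemize}
\item a splitter with apex $(k',-1)$, taking the positions in $S$ to the
rightmost $k$ positions;
\item a right reflector with apex $(k'+1,0)$, acting on the rightmost $k$
positions;
\item a left reflector with apex $(k'-1,0)$, acting on the leftmost $k'$
positions;
\item a merger with apex $(k',1)$, taking the rightmost $k$ positions to $S'$.
\end{itemize}
They lie in four quadrants with diagonal boundaries, and they act in the order
splitter, reflectors, merger. We call the paths of the frame \df{tracks}. The
\df{$a$-tracks} run from $S$ to $S'$, and the others are \df{$b$-tracks}.

We choose the right reflector so that the $a$-track with start index $i$ has end
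index $\rho(i)$. This is possible because the required permutation is
$132$-avoiding. Indeed, it is a concatenation of segments, each lying above all
later ones in value, and each decreasing except for its last entry. In the same
way, the left reflector gives the $b$-track with start index $j$ the end index
$\rho'(j)$.

Crossings in the splitter are called \df{upper}, and those in the merger
\df{lower}.

\begin{lemma}\label{frame}
A frame has the following properties.
\begin{enumerate}[\rm(a)]
\item Each track has at most two moves. Its upper crossings all lie on one
move, and so do its lower crossings. The upper ones come first.
\item An $a$-track $a$ and a $b$-track $b$ have an upper crossing if and only if
$s(a)<s(b)$, and a lower crossing if and only if $e(a)<e(b)$.
\item Let $a,a'$ be $a$-tracks with $s(a')<s(a)$ and $e(a')>e(a)$. A $b$-track
that crosses both in the same gadget meets $a$ first. Let $b,b'$ be $b$-tracks
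with $s(b')<s(b)$ and $e(b')>e(b)$. An $a$-track that crosses both in the same
gadget meets $b'$ first.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $a$-track that leaves the splitter in position $k'+v+1$. Its R-move
in the splitter, if any, ends with the swap $(k',-1)-v\vl$. Its R-move in the
reflector, if any, begins with $(k'+1,0)-v\vl$. These locations differ by $\vr$,
so the two moves coalesce. Its L-moves in the reflector and the merger coalesce
for the same reason, and $b$-tracks are symmetric. This proves (a). For (b) and
(c), note that in the splitter the $a$-tracks move right and the $b$-tracks move
left, each family keeping its order, while in the merger the directions are
reversed.
\end{proof}

\section{Four moves per path}\label{s:four}

If we delete a swap from a frame, the two paths that arrive there stay vertical
for one step, and so exchange tracks. We will delete $n$ swaps in such a way that
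every path changes track exactly twice.

\subsection{A sufficient condition}

\begin{prop}\label{criterion}
Suppose that the points of $\pi$ are partitioned into sets $A,A',B,B'$ with
$|A|=|B|=w\ge1$. Put $\cA=A\cup A'$ and $\cB=B\cup B'$, and assume the
following.
\begin{enumerate}[\rm(i)]
\item There is no relation $Q\prec P$ with $(P,Q)\in A\times B'$ or with
$(P,Q)\in A'\times B$.
\item For all $P\in A'$ and $Q\in B'$,
\begin{align*}
\#\{Z\in\cA:Z\prec P\}&>\#\{Z\in\cA:Z\succ P\},\\
\#\{Z\in\cB:Z\succ Q\}&>\#\{Z\in\cB:Z\prec Q\}.
\end{align*}
\item The number of pairs $(P,Q)\in A\times B$ with $s(P)>s(Q)$, plus the number
with $e(P)>e(Q)$, is less than $w$.
\end{enumerate}
Then $\pi$ is performed by a tangle with at most $4$ moves in each path.
\end{prop}

\begin{proof}
\emph{The frame.} Let $S=s(\cA)$ and $S'=e(\cA)$. Define $f\in S_k$ by letting
$f(i)$ be the end index of the point of $\cA$ with start index $i$. Define
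$g\in S_{k'}$ from $\cB$ in the same way. Apply Lemma~\ref{join} to $f$ and $g$,
and build the frame with the resulting $\rho$ and $\rho'$.

Both $\rho^{-1}f$ and $\rho'^{-1}g$ are cyclic. So we can list the $a$-tracks
cyclically as $(a_i)_{i\in\ZZ/k\ZZ}$, and the $b$-tracks as
$(b_j)_{j\in\ZZ/k'\ZZ}$, in such a way that the points of $\cA$ and of $\cB$ are
respectively
\[
P_i=\bigl(s(a_i),e(a_{i+1})\bigr)\qquad\text{and}\qquad
Q_j=\bigl(s(b_{j+1}),e(b_j)\bigr).
\]
Note that the two lists follow their cycles in opposite directions. We claim
that
\begin{equation}\label{mono}
\begin{aligned}
s(a_{i+1})<s(a_i)\ \text{ and }\ e(a_{i+1})>e(a_i)&\qquad\text{if }P_i\in A',\\
s(b_{j+1})<s(b_j)\ \text{ and }\ e(b_{j+1})>e(b_j)&\qquad\text{if }Q_j\in B'.
\end{aligned}
\end{equation}
Let $P_i\in A'$ have start index $u$. Then
\[
f(u)-u=\#\{Z\in\cA:Z\prec P_i\}-\#\{Z\in\cA:Z\succ P_i\},
\]
which is positive by (ii). Since $u$ and $f(u)$ share a cycle of $f$, the block
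of $\rho$ containing $u$ lies strictly before the one containing $f(u)$. Both
indices of $a_i$ are in the first block, and both indices of $a_{i+1}$ are in the
second. This gives the first line of \eqref{mono}. The same argument shows that,
for $Q_j\in B'$, both indices of $b_j$ exceed those of $b_{j+1}$. This gives the
second line.

\smallskip
\emph{Runs.} Cut the list of $a$-tracks between $a_i$ and $a_{i+1}$ whenever
$P_i\in A$. This produces \df{runs} $I_t$, indexed in order by $t\in\ZZ/w\ZZ$.
Let $X_t\in A$ be the point at the cut between $I_t$ and $I_{t+1}$. Similarly,
cut the $b$-tracks into runs $J_t$, with $Y_t\in B$ between $J_t$ and $J_{t+1}$.
By \eqref{mono}, $s$ decreases and $e$ increases along every run. Also,
\begin{align*}
X_t&=\bigl(s(\text{last of }I_t),\ e(\text{first of }I_{t+1})\bigr),\\
Y_t&=\bigl(s(\text{first of }J_{t+1}),\ e(\text{last of }J_t)\bigr).
\end{align*}
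There are $w$ ways to shift the numbering of the $J_t$ and $Y_t$ cyclically. We
choose one for which
\begin{equation}\label{align}
e(X_t)<e(Y_t)\quad\text{and}\quad s(X_{t+1})<s(Y_t)\qquad\text{for all }t.
\end{equation}
Such a shift exists, since each pair counted in (iii) excludes only one.

Next we find tracks $\beta_t\in J_t$ and $\alpha_t\in I_{t+1}$ with
\begin{equation}\label{hubs}
X_t\prec\bigl(s(\beta_t),e(\beta_t)\bigr),\qquad
\bigl(s(\alpha_t),e(\alpha_t)\bigr)\prec Y_t.
\end{equation}
Let $\beta_t$ be the first track of $J_t$ with $e(\beta_t)>e(X_t)$. There is one,
by \eqref{align}. If it begins the run, then $s(\beta_t)=s(Y_{t-1})>s(X_t)$.
Otherwise $\beta_t=b_{j+1}$ with $Q_j\in B'$ and $e(Q_j)<e(X_t)$, so (i) gives
$s(\beta_t)=s(Q_j)>s(X_t)$.

Similarly, let $\alpha_t$ be the first track of $I_{t+1}$ with
$s(\alpha_t)<s(Y_t)$. If it begins the run, then $e(\alpha_t)=e(X_t)<e(Y_t)$.
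Otherwise $\alpha_t=a_{i+1}$ with $P_i\in A'$ and $s(P_i)>s(Y_t)$, so (i) gives
$e(\alpha_t)=e(P_i)<e(Y_t)$.

\smallskip
\emph{A tour of crossings.} We now define a cyclic sequence of crossings between
an $a$-track and a $b$-track. Each step \df{advances} one of the two tracks to
its successor in its list. Round $t$ begins at the upper crossing of $\beta_t$
with the last track of $I_t$, and proceeds as follows.
\begin{enumerate}[1.]
\item Advance $a$ to the first track of $I_{t+1}$, passing to the lower crossing.
\item Through lower crossings, advance $b$ until it is the last track of $J_t$,
and then advance $a$ until it is $\alpha_t$.
\item Advance $b$ to the first track of $J_{t+1}$, passing to the upper crossing.
\item Through upper crossings, advance $a$ until it is the last track of
$I_{t+1}$, and then advance $b$ until it is $\beta_{t+1}$.
\end{enumerate}
All these crossings exist, by Lemma~\ref{frame}(b). For the crossings on either
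side of stages 1 and 3, this is exactly \eqref{hubs}. In stage 2 the difference
$e(b)-e(a)$ first increases and then decreases, so it is positive throughout.
The same holds for $s(b)-s(a)$ in stage 4. After $w$ rounds the tour closes up,
having made each advance $a_i\to a_{i+1}$ and $b_j\to b_{j+1}$ exactly once.

By \eqref{mono} and Lemma~\ref{frame}(a),(c), an advance of $a$ leads to a
strictly \emph{later} crossing on the current $b$-track. An advance of $b$ leads
to a strictly \emph{earlier} crossing on the current $a$-track. The crossings of
the tour on any one track form a consecutive stretch of the tour. Therefore the
tour visits them in increasing order of time on a $b$-track, and in decreasing
order on an $a$-track.

\smallskip
\emph{The tangle.} Delete all crossings of the tour from the frame. The path that
starts on $a_i$ follows it to its earliest deleted crossing. This is the one from
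which the tour advances $a_i\to a_{i+1}$. There the path changes to a $b$-track,
and follows it to its next deleted crossing, which is the next crossing of the
tour. That is the latest deleted crossing on $a_{i+1}$, so the path changes to
$a_{i+1}$ and stays on it to the end. Hence it runs from $s(a_i)$ to
$e(a_{i+1})$, as $P_i$ requires.

Likewise, the path that starts on $b_{j+1}$ leaves it at the crossing reached by
the advance $b_j\to b_{j+1}$. It follows an $a$-track to the preceding crossing
of the tour, and finishes on $b_j$, as $Q_j$ requires. So the new tangle performs
$\pi$.

Each path consists of three pieces of tracks, separated by vertical steps at
upper or lower crossings. Exactly one piece passes from the splitter stage to the
merger stage. By Lemma~\ref{frame}(a), that piece has at most two moves, and the
other two have at most one each.
\end{proof}

\subsection{Random permutations}

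It remains to find a suitable partition for a typical permutation. Roughly, $A$
and $B$ will be the points in two opposite quarters of the square $[n]^2$, and
the antidiagonal will divide the rest. That choice satisfies (ii) with too little
room near the ends of the antidiagonal. We therefore enlarge $A$ and $B$ slightly
in the right places, as far as (iii) allows.

\begin{proof}[Proof of Theorem~\ref{four}, positive half]
Let $\pi$ be uniformly random. The number of its points in a product of two
intervals $I\times J$ is hypergeometric with mean $\mu=|I||J|/n$. By Chernoff's
bounds \cite[Theorem~2.10]{jlr} and a union bound, with probability tending to
$1$, all these numbers are within
\begin{equation}\label{conc}
\sqrt\mu\,\log n+\log^2n
\end{equation}
of their means. Put $c_0=\lceil n^{0.45}\rceil$. With probability
$1-O(n^{-0.1})$, no point has $s$ and $n-e$ both less than $c_0$, or both greater
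than $n-c_0$. Assume that these two events hold and that $n$ is large.

\smallskip
\emph{The partition.} Write $\bar x=n+1-x$. Let $h=\lfloor n^{0.8}\rfloor$ and
$h'=\lfloor n^{0.55}\rfloor$, and define
\[
\phi(s)=\begin{cases}h,&s\le h',\\0,&h'<s\le2h,\\-h,&s>2h.\end{cases}
\]
For an integer $m$ with $2h<m<n-2h$, define sets of points
\[
A=\{s\le m,\ e\le n/2+\phi(s)\},\qquad
B=\{s>m,\ \bar e\le n/2+\phi(\bar s)\}.
\]
Raising $m$ by $1$ raises $|A|-|B|$ by $0$ or $1$. By \eqref{conc},
\[
|A|-|B|=(2m-n)(\tfrac12-\tfrac hn)+O(\sqrt n\log n).
\]
So we may fix $m=n/2+O(\sqrt n\log n)$ with $|A|=|B|=w$, and then
$w=n/4+o(n)$. Points of $A$ have $s+e\le n$, and points of $B$ have $s+e>n$. Of
the remaining points, put those with $s+e>n$ in $A'$ and the others in $B'$. The
half-turn $(s,e)\mapsto(\bar s,\bar e)$ exchanges the definitions of $A$ and $B$,
replacing $m$ by $n-m$.

Since $\phi$ is non-increasing, $A$ is closed downward and $B$ is closed upward
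under $\prec$. This gives (i).

\smallskip
\emph{Condition} (iii). Let $P\in A$ and $Q\in B$. We always have $s(P)<s(Q)$.
Suppose that $e(P)>e(Q)$. Then $e(P)>n/2$ or $\bar e(Q)>n/2$, and by symmetry we
consider only the first case. It forces $s(P)\le h'$ and $n/2<e(P)\le n/2+h$.
Hence $\bar e(Q)>n/2-h$, which forces $\bar s(Q)\le2h$ and
$|\bar e(Q)-n/2|\le h$. By \eqref{conc}, the number of such pairs is
\[
O(hh'/n)\cdot O(h^2/n)=O(n^{0.95})=o(w).
\]

\smallskip
\emph{Condition} (ii). For an integer $c$, consider the sets of points
\[
L_c=\{s\le c,\ e\le n-c\},\qquad U_c=\{s>c,\ e>n-c\}.
\]
They have equal size, because $\pi$ is a permutation. We claim that
\begin{equation}\label{flux}
\Phi(c):=|A\cap L_c|+|B\cap U_c|-|L_c|>0\qquad\text{for }c_0\le c\le n-c_0.
\end{equation}
By symmetry we may assume $c\le n/2$. If $c\ge n/4$, then \eqref{conc} gives
\[
\Phi(c)\ge \tfrac c2+\tfrac c2-\tfrac{c(n-c)}n-o(n)=\tfrac{c^2}n-o(n)>0.
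\]
If $c<n/4$, then $A\cap L_c=\{s\le c,\ e\le n/2+\phi(s)\}$ and
$B\cap U_c=\{s>m,\ \bar e\le c\}$. Using \eqref{conc}, the estimate for $m$, and
the inequality $h(c-2h)\le c^2/2$, we obtain
\begin{align*}
\Phi(c)&=\frac{c^2}n+\frac1n\sum_{s\le c}\phi(s)+O(\sqrt c\log n)\\
&\ge\frac{c^2}{2n}+\frac hn\min(c,h')-O(\sqrt c\log n).
\end{align*}
For $c\ge n^{0.68}$ the first term on the last line is $\Omega(n^{0.02}\sqrt c)$.
For $c_0\le c\le n^{0.68}$ the second is $\Omega(n^{0.01}\sqrt c)$. This proves
\eqref{flux}.

Now let $P=(s,e)\in A'$. By our second assumed event, there is an integer
$c\in[c_0,n-c_0]$ with $n-e\le c\le s$. Every $Z\in L_c$ satisfies $Z\prec P$,
and every $Z\succ P$ lies in $U_c$. Hence, by \eqref{flux},
\[
\#\{Z\in\cA:Z\prec P\}\ge|A\cap L_c|>|U_c\setminus B|\ge\#\{Z\in\cA:Z\succ P\}.
\]
For $Q=(s,e)\in B'$, take $c\in[c_0,n-c_0]$ with $s\le c\le n-e$. In the same way,
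\[
\#\{Z\in\cB:Z\succ Q\}\ge|B\cap U_c|>|L_c\setminus A|\ge\#\{Z\in\cB:Z\prec Q\}.
\]
Thus Proposition~\ref{criterion} applies.
\end{proof}

\section{Lower bound on total moves}\label{s:total}

The bound $4n$ is the sum of two contributions. Two paths that travel across
almost the whole width must cross about $2n$ moves. In addition, a tangle needs
about $n$ holes or similar features in order to encode a typical permutation, and
each of these costs two further moves.

Consider a tangle with $M$ moves. Deleting the time steps that have no swaps does
not increase $M$, so assume that swaps occur at each of the times $1,\ldots,D$
and at no others. Then $D\le M$. Indeed, let $(x,t)$ and $(x',t+1)$ be the
leftmost swaps at their times. If $x'\le x$, an R-move begins with the second
swap. Otherwise an L-move ends with the first. Also, an R-move begins at time
$1$.

Draw position $i$ at time $t$ at the \df{site} $(i-\frac12,t-\frac12)$. Around
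each swap $(x,t)$, draw the square with vertices $(x\pm1,t)$ and $(x,t\pm1)$,
oriented clockwise. Cancel every pair of coincident, oppositely directed sides.
The midpoints of the surviving edges are the sites at which moves begin and end,
and there are $2M$ such edges. Their four directions correspond to the four kinds
of endpoint: the beginning or the end of an R-move or an L-move. In particular,
the edges determine the tangle.

Every vertex has equal in-degree and out-degree, so we may partition the edges
into directed closed trails, which we call \df{contours}. Each contour uses all
four directions, since it is closed and never traverses a segment both ways.

Choose a path $\alpha$ whose net displacement $d$ to the right is greatest, and a
path $\beta$ whose net displacement $d'$ to the left is greatest. A contour is
\df{free} if each of its midpoints is at horizontal distance at least $2$ from
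both $\alpha$ and $\beta$.

\begin{lemma}\label{free}
If there are $F$ free contours, then $M\ge d+d'+2F$.
\end{lemma}

\begin{proof}
By symmetry it is enough to find $d+F$ distinct L-moves. The quantity $x+t$ is
constant along an L-move, and strictly increases from each rightward step of
$\alpha$ to the next. So $\alpha$ crosses at least $d$ distinct L-moves. The
signed horizontal distance from $\alpha$ is non-increasing along any L-move.
Hence each of these $d$ moves begins to the right of $\alpha$ and ends to its
left.

Between consecutive midpoints of a contour, the signed distance from $\alpha$
changes by at most $2$. A free contour therefore has all its midpoints on one
side of $\alpha$. If this is the left side, select an L-move that begins on the
contour; it lies wholly to the left of $\alpha$. If it is the right side, select
an L-move that ends on the contour; it lies wholly to the right. The $F$ selected
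moves differ from one another and from the previous $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{total}]
We count the tangles as above that have $M\le4n$ and at most $K$ free contours.
There are $e^{O(n)}$ choices for $D\le4n$ and for the trajectories of $\alpha$
and $\beta$.

Give each contour a root edge. If the contour is not free, choose a root whose
midpoint is within horizontal distance $1$ of $\alpha$ or $\beta$. Only $O(n)$
directed edges are of this kind, so there are $e^{O(n)}$ choices for the set of
these roots. The roots of the free contours are among at most
$4n(4n+1)\le20n^2$ directed edges. The number of choices for them is at most
\[
\sum_{j\le K}\frac{(20n^2)^j}{j!}\le n^Ke^{20n}.
\]
Finally, trace the contours in lexicographic order of their roots. For each edge,
record its direction and whether it is the last of its contour. This gives a word
of length at most $8n$ in $8$ letters.

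These data determine the tangle. So there are at most $e^{C_1n}n^K$ such tangles,
for an absolute constant $C_1$. For $K=n-(C_1+2)n/\log n$ this bound equals
$n^ne^{-2n}\le e^{-n}n!$. Thus, for almost all $\pi$, every tangle with $M\le4n$
has more than $K$ free contours.

Also, for almost all $\pi$, one of the first $\lfloor n/\log n\rfloor$ paths ends
in one of the last $\lfloor n/\log n\rfloor$ positions, and vice versa. Hence
$d,d'\ge n-2n/\log n$. Lemma~\ref{free} now gives $M\ge4n-O(n/\log n)$.
\end{proof}

This also completes the proof of Theorem~\ref{four}.

\section{Lower bound for simple tangles}\label{s:simple}

Throughout this section we fix a simple tangle performing $\pi$. Paths $p<q$
cross exactly when $e(p)>e(q)$, and at their crossing $p$ steps right and $q$
steps left. Such a pair is a \df{cover} if no path $r$ with $p<r<q$ crosses both.
Equivalently, the rectangle spanned by the points of $p$ and $q$ contains no other
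point of $\pi$. The key fact is that the swaps beside a cover are packed tightly.

\begin{lemma}\label{full}
Let $p<q$ be a cover. Suppose that $q$ crosses $p'$ and later $p$ in a single
move, and that $p$ crosses $q$ and later $q'$ in a single move. Then, from $q$ up
to and including $q'$, paths $p$ and $p'$ cross the same sequence of paths. With
both occurrences of ``later'' replaced by ``earlier'', the same holds from $q'$
up to and including $q$.
\end{lemma}

\begin{proof}
Let $q$ cross $p$ at $z$. Let $p$ cross $q'$ at $z+u\vr$, and let $q$ cross $p'$
at $z-v\vl$. It suffices to show that there is a swap at $z+i\vr-j\vl$ for all
$0\le i\le u$ and $0\le j\le v$. For then the path that steps left at $z+i\vr$ is
the one that steps left at $z+i\vr-v\vl$, where it crosses $p'$.

Suppose that $y=z+i\vr-j\vl$ is not a swap, with $i+j$ minimal. Then $i,j\ge1$.
Write $y=(x,t)$. By minimality, the path $r$ that crosses $q$ at $z-j\vl$ keeps
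moving right through the swap $y-\vr$. So it is in position $x$ at time $t$.
There is no swap at $(x,t)$. There is none at $(x-1,t)$ either, since that would
undo the swap $y-\vr$ and contradict simplicity. Thus $r$ is still in position $x$
at time $t+1$.

By minimality again, $r$ now moves left through the swaps
$y+\vl,\ldots,z+i\vr$, and at the last of these it crosses $p$. So $r$ steps
right across $q$ and left across $p$. This gives $p<r<q$, contradicting the cover
property. The second statement follows by turning the tangle through a half-turn.
\end{proof}

Fix a path $p$, and consider the paths $q>p$ that form covers with it. No two of
them cross each other, so $p$ meets them in increasing order. If $q,q'$ are
consecutive among them, we call $(p;q,q')$ a \df{right link}. \df{Left links} are
defined in the same way from the paths $q<p$ that form covers with $p$. A link
$(p;q,q')$ is \df{broken} if $p$ crosses $q$ and $q'$ in different moves. Each
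broken right link marks the passage of $p$ to a new R-move, and each broken left
link to a new L-move. Hence
\begin{equation}\label{links}
\#\{\text{moves}\}\ge\#\{\text{broken links}\}.
\end{equation}

A \df{box} of $\pi$ is a set of seven points that forms the pattern
$[3,6,1,4,7,2,5]$, and whose bounding rectangle contains no other point of $\pi$.
Let $N(\pi)$ be the number of boxes.

\begin{prop}\label{boxes}
Every simple tangle performing $\pi$ has at least $N(\pi)/2$ moves.
\end{prop}

\begin{proof}
Name the paths of a box $1,\ldots,7$ in their starting order. In relative
coordinates, their points are
\[
(1,3),\ (2,6),\ (3,1),\ (4,4),\ (5,7),\ (6,2),\ (7,5).
\]
The crossing pairs among them are $13$, $16$, $23$, $24$, $26$, $27$, $46$, $56$
and $57$. Since the bounding rectangle contains no other point, $(1;3,6)$ and
$(5;6,7)$ are right links of $\pi$, and $(3;1,2)$ and $(7;2,5)$ are left links.
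We show that one of these four is broken.

Two paths that do not cross each other keep their order. Therefore $2$ crosses
$3,4,7$ in this order. Likewise, $1$ crosses $3$ before $6$, and $3$ crosses $2$
before $1$. Also $5$ crosses $6$ before $7$, and $7$ crosses $5$ before $2$.

Suppose that $(1;3,6)$ and $(3;1,2)$ are unbroken. Apply Lemma~\ref{full} to the
cover $1<3$. From $3$ to $6$, path $2$ crosses only paths that also cross $1$, and
$4$ is not one of them. So $2$ crosses $4$ \emph{after} $6$.

Suppose that $(5;6,7)$ and $(7;2,5)$ are unbroken. Apply the second half of
Lemma~\ref{full} to the cover $5<7$. From $6$ to $7$, path $2$ crosses only paths
that also cross $5$, and again $4$ is not one of them. So $2$ crosses $4$
\emph{before} $6$. The two conclusions are incompatible, so some link is broken.

It remains to check that a link serves at most two boxes. The points playing the
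roles $1,3,6$ determine the box. Indeed, $4,2,5$ must be the three points with
the smallest $e>e(1)$ in the strip $s(1)<s<s(6)$. Then $7$ must be the point with
the smallest $s>s(6)$ in the strip $e(3)<e<e(5)$. The pattern is invariant under
exchanging the coordinates and under the half-turn, and these symmetries permute
our four triples transitively. So each triple determines the box. A given link can
play only two of the four roles, and \eqref{links} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
We show that $N=(\frac1{120}+o(1))\,n\log n$ in probability for uniformly random
$\pi$. The theorem then follows from Proposition~\ref{boxes}.

Generate $\pi$ from $n$ independent uniform points in the unit square. For seven
given points, the sides $x,y$ of the bounding rectangle are independent, each with
density $42x^5(1-x)$. They are also independent of the pattern formed. Hence
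\[
\EE N=\binom n7\frac{42^2}{7!}\int_0^1\!\!\int_0^1
(xy)^5(1-x)(1-y)(1-xy)^{n-7}\,dx\,dy.
\]
Substituting $v=xy$ turns the double integral into
\[
\int_0^1v^5(1-v)^{n-7}\bigl(\log(1/v)+O(1)\bigr)\,dv\sim5!\,n^{-6}\log n.
\]
Thus $\EE N\sim42^2\,5!\,(7!)^{-2}\,n\log n=\frac1{120}\,n\log n$.

Let $N_i$ be the number of boxes after the $i$th point is removed. A set of seven
points that is counted by just one of $N$ and $N_i$ has a bounding rectangle that
contains the $i$th point and at most eight points in all. By a union bound, with
probability $1-n^{-\omega(1)}$, every bounding rectangle of seven points that
contains at most eight points has area at most $(\log^2n)/n$.

The rectangles of at most this area that contain the $i$th point cover a region of
area $O((\log^3n)/n)$. With probability $1-n^{-\omega(1)}$, this region contains
$O(\log^3n)$ points, and then $|N-N_i|=O(\log^{21}n)$. Since $|N-N_i|\le n^7$
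always, the Efron--Stein inequality \cite[Theorem~3.1]{blm} gives
\[
\operatorname{Var}N\le\sum_{i=1}^n\EE(N-N_i)^2=O(n\log^{42}n).
\]
Chebyshev's inequality completes the proof.
\end{proof}

\section*{Open problems}

\begin{enumerate}[1.]
\item Can \emph{every} permutation be performed with at most $4$ moves per path?
Our verification of the conditions of Proposition~\ref{criterion} relies on the
points being evenly spread. It does not apply, for example, to a permutation
obtained from $[n,\ldots,1]$ by random short-range displacements.
\item The worst-case total lies between $4n-O(n/\log n)$ and $4n$. Is it
$4n-\Theta(n/\log n)$?
\item For simple tangles, is the worst-case total asymptotic to $\kappa\,n\log n$
for some constant $\kappa$? If so, then $1/240\le\kappa\le1/\log2$.
\end{enumerate}

\end{document}
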